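\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\title{\bf Exact maxima of information divergence from\\ linear and toric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Alexandr and Ho\c{s}ten on the maximum divergence from box models to a class of models whose variables have different numbers of states. The maximum and the maximizers are read off from the Euclidean algorithm. In particular, we find the maximum multi-information of three random variables with arbitrary finite state spaces. We also give exact formulas for linear models and for trapezoid models, and prove the trapezoid conjecture of the same authors. Finally, we prove the lower bound that Rauh conjectured for all exponential families, and disprove his conjectured description of the optimal families.
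\end{abstract}

\section{Introduction}
Write $\Delta_{n-1}$ for the simplex of probability distributions on $[n]=\{1,\ldots,n\}$. The information divergence of $p,q\in\Delta_{n-1}$ is
$$D(p\parallel q)=\sum_{i\in\supp(p)}p_i\log\frac{p_i}{q_i}\in[0,\infty].$$
For a closed statistical model $\M\subset\Delta_{n-1}$ that contains a strictly positive point, put
$$D_\M(p)=\min_{q\in\M}D(p\parallel q),\qquad D(\M)=\sup_{p\in\Delta_{n-1}}D_\M(p).$$
Thus $D(\M)$ is the worst error made in approximating a distribution by the model. For linear and toric models the supremum is attained. Our goal is to compute it exactly, together with its maximizers, for infinite families of such models.

\subsection{Related prior work}
The problem goes back to Ay \cite{Ay}. If $\F$ is the independence model of variables $X_1,\ldots,X_m$ with $d_1\le\cdots\le d_m$ states, then $D_\F$ is the multi-information $\sum_iH(X_i)-H(X_1,\ldots,X_m)$, where $H$ is the entropy. Ay and Knauf \cite{AK} showed that $D(\F)\le\sum_{i<m}\log d_i$. They also showed that a distribution attains this bound exactly when $X_1,\ldots,X_{m-1}$ are uniform and are functions of $X_m$. For $m=3$ this is possible if and only if $d_3\ge d_1+d_2-\gcd(d_1,d_2)$. Below this threshold, the only exact value we know of in the literature is $\log(3+2\sqrt2)$ for the $2\times3\times3$ model, which Rauh found by computer \cite{Rauh11}. Mat\'u\v{s} derived optimality conditions for general exponential families \cite{Mat07} and upper bounds for hierarchical models \cite{Mat09}. Jur\'i\v{c}ek \cite{Jur} solved the multinomial case.

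Alexandr and Ho\c{s}ten \cite{AH} approached the problem through logarithmic Voronoi polytopes. For a linear model they located a maximizer among the vertices of finitely many such polytopes. For a toric model they gave an algorithm based on the chamber complex, which has more than $4\cdot10^8$ chambers already for the $2\times3\times3$ model. Their most general closed formula is for the box model, in which groups of identically distributed variables all have the same number of states \cite[Section 6.2]{AH}. That theorem is the one we set out to improve. They also bounded the divergence from the trapezoid model and conjectured sharper bounds \cite[Section 6.3]{AH}.

In the opposite direction, Rauh \cite{Rauh13} proved that $D(\M)\ge\log(n/(k+1))$ for every exponential family of dimension $k$. He conjectured that the best possible bound is $\log\lceil n/(k+1)\rceil$, and confirmed this when $k+1$ divides $n$ and when $n\le2(k+1)$.

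\subsection{Preliminaries and summary of results}
For $\sigma\subset[n]$ let $q(\sigma)=\sum_{i\in\sigma}q_i$, and let $q(\cdot\mid\sigma)$ be the conditional distribution. Since $D(p\parallel q(\cdot\mid\supp(p)))\ge0$, we have
\begin{equation}\label{eq:support}
D(p\parallel q)\ge-\log q(\supp(p)).
\end{equation}

A \emph{linear model} is the intersection of $\Delta_{n-1}$ with an affine subspace through a strictly positive point of $\Delta_{n-1}$. Next, let $A$ be an integer matrix with columns $A_1,\ldots,A_n$ whose row span contains $(1,\ldots,1)$, and let $\omega\in\RR^n_{>0}$. The \emph{toric model} $\M_{\omega,A}$ is the closure of the set of distributions $q_\theta$ with $q_\theta(i)\propto\omega_i\exp\langle\theta,A_i\rangle$. Allowing real entries in $A$ gives the closures of all exponential families.

By Birch's theorem, $D_\M(p)$ is attained at the unique $q\in\M$ with $Aq=Ap$. This point is the maximum likelihood estimate (MLE) of $p$. It is one of the $q_\theta$ when $Ap$ is in the relative interior of the convex hull of the columns. The model has \emph{ML degree one} if $q$ is a rational function of $p$. The fiber $Q_q=\{p\in\Delta_{n-1}:Ap=Aq\}$ is the \emph{logarithmic Voronoi polytope} at $q$. By strict convexity, every maximizer is a vertex of its polytope, so the columns indexed by its support are linearly independent. We use the known first-order condition in the following form.

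\begin{lemma}\label{lem:critical}
Let $\M$ be a toric model and $\varnothing\ne\sigma\subset[n]$. Every critical value of $\theta\mapsto-\log q_\theta(\sigma)$ is a value of $D_\M$. If some maximizer has support $\sigma$ and a strictly positive MLE, then $D(\M)$ is such a critical value.
\end{lemma}
\begin{proof}
Put $p=q_\theta(\cdot\mid\sigma)$. The gradient of $\log q_\theta(\sigma)$ is $Ap-Aq_\theta$. So $\theta$ is critical exactly when $q_\theta$ is the MLE of $p$, and then $D_\M(p)=-\log q_\theta(\sigma)$. By \cite[Theorem 5.1]{Mat07}, a maximizer with support $\sigma$ and MLE $q_\theta$ equals $q_\theta(\cdot\mid\sigma)$.
\end{proof}

Our main result is Theorem \ref{thm:main} in Section \ref{sec:box}. It extends the box model theorem of \cite{AH} to variables with up to three different numbers of states, under an explicit condition on how often each number occurs. For three variables the condition always holds, and Corollary \ref{cor:three} gives
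$$D(\F)=2\log\sum_{(\alpha,\beta)\in E}\sqrt{\alpha\beta}\qquad\text{for all }d_1\le d_2\le d_3.$$
Here $E$ is the list of vectors obtained from $(d_1,d_2)$ by $d_3$ steps of a slow form of the Euclidean algorithm.

The other sections are independent of the proof of this theorem. In Section \ref{sec:linear}, Theorem \ref{thm:linear} gives the maximum and all maximizers for any linear model. In Section \ref{sec:lower}, Theorem \ref{thm:lower} proves Rauh's conjectured bound for toric and for linear models, Example \ref{ex:rauh} refutes the second half of his conjecture, and Proposition \ref{prop:hard} shows that the general toric problem is NP-hard. In Section \ref{sec:trapezoid}, Theorem \ref{thm:trapezoid} computes the maximum divergence from every trapezoid model, and Corollary \ref{cor:conjecture} settles the conjecture of \cite{AH}.

\section{Maximum divergence from linear models}\label{sec:linear}
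By \cite[Section 2]{AH}, the maximum for a linear model $\M$ is attained at a vertex of the logarithmic Voronoi polytope at a vertex of $\M$. An elementary convexity argument shows that these polytopes need not be computed, since $n$ linear programs suffice. For convex exponential families, see \cite{MA}.

\begin{theorem}\label{thm:linear}
Let $\M$ be a linear model. Put $\mu(\sigma)=\max_{q\in\M}q(\sigma)$ and $\mu=\min_i\mu(\{i\})$. Then $D(\M)=-\log\mu$, and $p$ is a maximizer if and only if $\mu(\supp(p))=\mu$. In particular, the maximizers form a union of faces of $\Delta_{n-1}$, and some vertex of $\Delta_{n-1}$ is a maximizer.
\end{theorem}
\begin{proof}
For each $i$ choose $q^{(i)}\in\M$ whose $i$th coordinate is $\mu(\{i\})$. Given $p$ with support $\sigma$, the point $q=\sum_ip_iq^{(i)}$ lies in $\M$ and satisfies $q_i\ge\mu p_i$. Together with \eqref{eq:support} this gives
$$-\log\mu(\sigma)\le D_\M(p)\le D(p\parallel q)\le-\log\mu.$$
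The formula for $D(\M)$ follows, and so does the sufficiency of $\mu(\sigma)=\mu$.

Conversely, let $p$ be a maximizer. Then $q_i=\mu p_i$ for $i\in\sigma$, and $q$ minimizes $D(p\parallel\cdot)$ on $\M$. The derivative of $D(p\parallel\cdot)$ at $q$ in the direction $q'-q$ equals $1-q'(\sigma)/\mu$, and it must be nonnegative for all $q'\in\M$. Hence $\mu(\sigma)\le\mu$. The reverse inequality is clear.
\end{proof}

\begin{example}
The segment with endpoints $(0,\frac18,\frac38,\frac12)$ and $(\frac12,\frac38,\frac18,0)$ has $\mu=\frac38$. So $D(\M)=\log\frac83$, and the only maximizers are $(0,1,0,0)$ and $(0,0,1,0)$. This agrees with the co-circuit computation in \cite[Section 2]{AH}.
\end{example}

\section{A sharp lower bound and the general toric problem}\label{sec:lower}
Tverberg's theorem \cite{Tv} says that any list of at least $(r-1)(k+1)+1$ points in $\RR^k$ can be split into $r$ sublists whose convex hulls have a common point. For a toric model this produces a logarithmic Voronoi polytope containing $r$ points with disjoint supports.

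\begin{theorem}\label{thm:lower}
Let $\M\subset\Delta_{n-1}$ be a $k$-dimensional linear model, toric model, or closure of an exponential family. Then
$$D(\M)\ge\log\left\lceil\frac n{k+1}\right\rceil.$$
For all $0\le k<n$, equality holds for a model that is both linear and toric.
\end{theorem}
\begin{proof}
Let $r=\lceil n/(k+1)\rceil$, so that $n\ge(r-1)(k+1)+1$.

Suppose $\M=\M_{\omega,A}$, where $A$ may have real entries. The columns of $A$ span an affine space of dimension $k$. By Tverberg's theorem there are $p^{(1)},\ldots,p^{(r)}\in\Delta_{n-1}$ with pairwise disjoint supports and $Ap^{(1)}=\cdots=Ap^{(r)}$. These points have the same MLE $q$. One of the supports has $q$-probability at most $1/r$, and \eqref{eq:support} gives $D(\M)\ge\log r$.

Suppose $\M$ is linear, and fix a strictly positive $q^0\in\M$. The affine functions on the affine span of $\M$ that take the value $1$ at $q^0$ form an affine space of dimension $k$. Apply Tverberg's theorem to the $n$ functions $q\mapsto q_i/q_i^0$. We obtain a partition $\sigma_1,\ldots,\sigma_r$ of $[n]$ and numbers $c_i\ge0$, not all zero, such that the function $\ell(q)=\sum_{i\in\sigma_j}c_iq_i$ on $\M$ does not depend on $j$. If $c_l$ is the largest coefficient, then for all $q\in\M$,
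$$r\,c_lq_l\le r\,\ell(q)=\sum_{i=1}^nc_iq_i\le c_l.$$
So $\mu\le1/r$ in Theorem \ref{thm:linear}.

For equality, split $[n]$ into $k+1$ blocks whose sizes differ by at most one. The \emph{partition model} consists of the distributions that are constant on each block. It is linear and toric of dimension $k$, and it has $\mu=1/r$. This example is from \cite{Rauh13}.
\end{proof}

Rauh's conjecture has a second half. Call an exponential family \emph{dimension $D$-optimal} if its maximum divergence is at most $D$ and no family of smaller dimension has this property. He conjectured that, for $D=\log\lceil n/(k+1)\rceil$, every such family that contains the uniform distribution is a partition model. This is false.

\begin{example}\label{ex:rauh}
Let $\M'\subset\Delta_3$ be the toric curve of distributions proportional to $(1,x,x^5,x^5)$. We claim that $D(\M')<\log3$. A maximizer is supported on at most two states, and these have distinct exponents. The point masses with exponents $0$ and $5$ have divergence $0$ and $\log2$. In the other cases the MLE is positive, so by Lemma \ref{lem:critical} it suffices to bound the critical values of $1/q(\sigma)$ on $x>0$:
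\begin{center}
\begin{tabular}{|c|c|l|}
\hline
exponents & $1/q(\sigma)$ & critical values\\
\hline
$1$ & $x^{-1}+1+2x^4$ & convex, with value less than $3$ at $x=2/3$\\
$0,1$ & $1+2x^5/(1+x)$ & none, since the derivative is positive\\
$0,5$ & $2+(x-1)/(1+x^5)$ & less than $3$ everywhere\\
$1,5$ & $2+(1-x)/(x+x^5)$ & none for $x<1$; at most $2$ for $x\ge1$\\
\hline
\end{tabular}
\end{center}
This proves the claim.

Now let $\M\subset\Delta_6$ be the toric surface of distributions proportional to $(y,y,y,1,x,x^5,x^5)$. It contains the uniform distribution. Its matrix can be taken block diagonal, with a row of ones in each of the two blocks. For such a matrix the maximum divergence is the larger of the two values for the blocks (\cite[Lemma 3.2]{MRA}, see also \cite[Section 3]{AH}). Hence $D(\M)=\log3=\log\lceil7/3\rceil$. By Theorem \ref{thm:lower}, every family of smaller dimension has maximum divergence at least $\log4$, so $\M$ is dimension $\log3$-optimal. A general point of $\M$ has four distinct coordinates, so $\M$ is not a two-dimensional partition model.
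\end{example}

Unless $\mathrm P=\mathrm{NP}$, there is no efficient analogue of Theorem \ref{thm:linear} for all toric models. Related hardness results for couplings with fixed marginals appear in \cite{KSS}.

\begin{prop}\label{prop:hard}
Given $A$, an integer vector $\omega$ and an integer $K$, it is NP-hard to decide whether $D(\M_{\omega,A})\ge\log K$, even for models of ML degree one.
\end{prop}
\begin{proof}
A perfect matching in $[N]^3$ is a set of $N$ triples, no two of which agree in any coordinate. Deciding whether a given $W\subset[N]^3$ contains one is NP-complete \cite{Karp}. Start with the independence model $\F$ on $[N]^3$, and split each cell of $W$ into two states that share its probability equally. The resulting model $\M$ is toric, with weight $1$ on the halves and weight $2$ on the other cells, and its MLE is rational.

Let $\bar p$ be the distribution on cells induced by $p$. The chain rule gives $D_\M(p)\le D_\F(\bar p)+\bar p(W)\log2$, with equality if $p$ uses at most one half of each split cell. By \cite{AK} we have $D_\F(\bar p)\le2\log N$, with equality exactly when $\bar p$ is uniform on a perfect matching. So $D(\M)\ge\log(2N^2)$ if and only if $W$ contains a perfect matching.
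\end{proof}

\section{Box models with unequal state spaces}\label{sec:box}
Take $m$ independent random variables and divide them into groups. Within a group the variables have a common finite state space and a common unknown distribution. For each group, record how often each state occurs. The \emph{box model} $\B$ is the set of all possible distributions of these counts. It is a product of multinomial models, and it is toric of ML degree one. Its \emph{format} is the nondecreasing list of the numbers of states of the $m$ variables.

When every group has one member, $\B$ is an independence model. The box models of \cite{AH} are those of constant format $(d+1,\ldots,d+1)$, and the theorem proved there gives $D(\B)=(m-1)\log(d+1)$. We treat the formats
\begin{equation}\label{eq:format}
(\underbrace{d_1,\ldots,d_1}_{a},\underbrace{d_2,\ldots,d_2}_{b},d_3),\qquad 2\le d_1\le d_2\le d_3,\quad a,b\ge1,
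\end{equation}
with any grouping. We name the variables $X_1,\ldots,X_a,Y_1,\ldots,Y_b,Z$ accordingly.

\subsection{Euclidean partitions and the main theorem}
A \emph{partition} of the vector $(d_1,d_2)$ is a multiset of nonzero vectors in $\NN^2$, called parts, whose sum is $(d_1,d_2)$. Sums over a partition count multiplicities. The \emph{slope} of $(\alpha,\beta)$ is $\beta/\alpha\in[0,\infty]$. Put $g=\gcd(d_1,d_2)$.

\begin{definition}
Let $E_0$ consist of $d_1$ copies of $(1,0)$ and $d_2$ copies of $(0,1)$. To obtain $E_{j+1}$ from $E_j$, replace one part of least slope and one part of greatest slope by their sum. If all slopes are equal, put $E_{j+1}=E_j$. We call $E_j=E_j(d_1,d_2)$ the $j$th \emph{Euclidean partition}.
\end{definition}

This is the classical mediant construction of Stern and Brocot, carried out one vector at a time.

\begin{lemma}\label{lem:euclid}
The Euclidean partitions have the following properties.
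\begin{enumerate}
\item[(i)] If $j<d_1+d_2-g$, then $E_j$ has $d_1+d_2-j$ parts. Its parts $v$ and $w$ of least and greatest slope satisfy $\det(v,w)=1$, and every part equals $v$, $w$ or $v+w$.
\item[(ii)] If $j\ge d_1+d_2-g$, then $E_j$ consists of $g$ copies of $(d_1/g,d_2/g)$.
\item[(iii)] If $j\ge d_2$, then all slopes in $E_j$ lie between $\lfloor d_2/d_1\rfloor$ and $\lceil d_2/d_1\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
The description in (i) holds for $E_0$. If it holds for $E_j$, then the set of distinct parts of $E_{j+1}$ is $\{v,v+w,w\}$, $\{v,v+w\}$, $\{v+w,w\}$ or $\{v+w\}$. In the first three cases the description holds again. In the last case the process stops. Since $v+w$ is primitive, there are then $g$ parts, so $j+1=d_1+d_2-g$. This proves (i) and (ii).

Each of the first $d_2$ steps adds $(0,1)$ to a part $(1,\beta)$ with $\beta$ least. This proves (iii) for $j=d_2$, and later steps do not enlarge the range of slopes.
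\end{proof}

Fix the format \eqref{eq:format} and put $E=E_{d_3}(d_1,d_2)$. Let $\tau_-$ and $\tau_+$ be the least and greatest slopes in $E$, and set
$$\rho=\frac{\tau_+}{\tau_-},\qquad\lambda=\frac a{a+b},\qquad G=\sum_{(\alpha,\beta)\in E}\alpha^\lambda\beta^{1-\lambda}.$$
Define $\xi\in\Delta_{d_1-1}$ and $\eta\in\Delta_{d_2-1}$ as follows. Each part $(\alpha,\beta)$ of $E$ contributes $\alpha$ entries equal to $(\beta/\alpha)^{1-\lambda}/G$ to $\xi$, and $\beta$ entries equal to $(\alpha/\beta)^\lambda/G$ to $\eta$. Finally, a distribution $u$ of counts has a \emph{lift} $\tilde u$. This is the joint distribution of all $m$ variables that spreads the mass of each table of counts uniformly over the outcomes with those counts.

\begin{theorem}\label{thm:main}
Let $\B$ be a box model of format \eqref{eq:format}, and suppose that
\begin{equation}\label{eq:hyp}
\rho^{\,ab/(a+b)}\le4.
\end{equation}
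Then
$$D(\B)=(a+b)\log\sum_{(\alpha,\beta)\in E}\alpha^{a/(a+b)}\beta^{b/(a+b)}.$$
A point $u$ is a maximizer if and only if, under $\tilde u$, all variables are functions of $Z$, the distribution of each $X_i$ is a rearrangement of $\xi$, and the distribution of each $Y_j$ is a rearrangement of $\eta$.
\end{theorem}

\begin{remark}\label{rem:range}
By Lemma \ref{lem:euclid} we have $\rho\le1+1/\lfloor d_2/d_1\rfloor\le2$. Hence \eqref{eq:hyp} holds for \emph{all} $d_1,d_2,d_3$ if $\min(a,b)\le2$ or if $a+b\le8$. It also holds if $\lfloor d_2/d_1\rfloor\ge\min(a,b)$. It holds for \emph{all} $a,b$ if $d_3\ge d_1+d_2-g$, since then $\rho=1$. The last case includes the constant formats, where every part of $E$ is $(1,1)$. Thus Theorem \ref{thm:main} contains the box model theorem of \cite{AH} for $m\ge3$. The remaining case $m=2$ of that theorem is the usual bound on mutual information.
\end{remark}

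\subsection{Proof of the main theorem}
We first remove the grouping. The lifting argument is due to Jur\'i\v{c}ek \cite{Jur} and is also used in \cite{AH}.

\begin{lemma}\label{lem:lift}
Let $\B$ be any box model and let $\F$ be the independence model of the same format. Then $D_\B(u)=D_\F(\tilde u)$ for all $u$, and $D(\B)=D(\F)$.
\end{lemma}
\begin{proof}
Lifting preserves divergence, and the lifts of points of $\B$ are the product distributions with equal factors within each group. The MLE of $\tilde u$ in $\F$ is the product of its marginals, which is of this kind. This gives the first claim and $D(\B)\le D(\F)$.

Now take a maximizer of $D_\F$. In each group choose a variable of largest entropy, and replace the other members of the group by copies of it. The sum of the marginal entropies does not decrease, and the joint entropy does not increase. The new distribution is therefore a maximizer, and it is a lift.
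\end{proof}

The second ingredient is an inequality of Hellman and Raviv \cite{HR}. We include the short proof.

\begin{lemma}\label{lem:guess}
A distribution $p$ with largest entry $c$ satisfies $H(p)\ge(1-c)\log4$.
\end{lemma}
\begin{proof}
Let $h$ be the binary entropy function. If $c\ge\frac12$, then $H(p)\ge h(c)\ge2(1-c)\log2$ by concavity of $h$. If $c\le\frac12$, then $H(p)\ge-\log c\ge\log2+(1-2c)\ge2(1-c)\log2$.
\end{proof}

The third ingredient is an extremal property of $E$. We need it for a function that is larger than $\alpha^\lambda\beta^{1-\lambda}$ outside the range of slopes of $E$. Assume $d_3<d_1+d_2-g$, so that $\tau_-<\tau_+$. For $(\alpha,\beta)\in\RR^2_{\ge0}$ define
\begin{equation}\label{eq:f}
f(\alpha,\beta)=\min_{\tau_-\le\tau\le\tau_+}\left(\lambda\alpha\tau^{1-\lambda}+(1-\lambda)\beta\tau^{-\lambda}\right).
\end{equation}
The derivative in $\tau$ of the expression in parentheses has the sign of $\alpha\tau-\beta$. So for $e=(\alpha,\beta)\ne0$ the minimum is attained at a unique point $\tau(e)$, namely the point of $[\tau_-,\tau_+]$ nearest to the slope of $e$. If that slope lies in the interval, then $f(e)=\alpha^\lambda\beta^{1-\lambda}$. In particular, $\sum_{e\in E}f(e)=G$.

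\begin{lemma}\label{lem:partition}
Assume $d_3<d_1+d_2-g$. Every partition $P$ of $(d_1,d_2)$ with at least $d_1+d_2-d_3$ parts satisfies $\sum_{e\in P}f(e)\le G$. Equality holds only for $P=E$.
\end{lemma}
\begin{proof}
As a minimum of linear functions, $f$ is positively homogeneous and satisfies $f(e+e')\ge f(e)+f(e')$. For nonzero $e,e'$ this inequality is strict if $\tau(e)\ne\tau(e')$. In particular, it is strict if $e$ and $e'$ are not parallel and one of them has slope in $(\tau_-,\tau_+)$.

Let $v,w$ be as in Lemma \ref{lem:euclid}(i). Subtract from $f$ the linear function that agrees with it at $v$ and $w$, and call the result $\phi$. Then $\phi$ has the properties just listed, $\phi(v)=\phi(w)=0$, and $\delta:=\phi(v+w)>0$. Since $\det(v,w)=1$, every nonzero $e\in\NN^2$ can be written as $e=iv+jw$ with integers $i,j$, at least one of them positive. We claim that
\begin{equation}\label{eq:lattice}
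\phi(iv+jw)\le(i+j-1)\delta,
\end{equation}
with equality exactly for $e\in\{v,w,v+w\}$. The roles of $v$ and $w$ are symmetric, so assume $i\ge j$. Then $i\ge1$, and there are four cases.
\begin{itemize}
\item If $j<0$, then $e+|j|(v+w)=(i-j)v$. Hence $\phi(e)<j\delta\le(i+j-1)\delta$.
\item If $j=0$, then $\phi(e)=0\le(i-1)\delta$, with equality exactly for $i=1$.
\item If $0<j<i$, then $e+(i-j)w=i(v+w)$. Hence $\phi(e)<i\delta\le(i+j-1)\delta$.
\item If $j=i$, then $\phi(e)=i\delta\le(2i-1)\delta$, with equality exactly for $i=1$.
\end{itemize}
Write $(d_1,d_2)=Iv+Jw$. Summing \eqref{eq:lattice} over $P$ and using $|P|\ge|E|$, we get
$$\sum_{e\in P}\phi(e)\le(I+J-|P|)\delta\le(I+J-|E|)\delta=\sum_{e\in E}\phi(e).$$
A linear function has the same sum over $P$ as over $E$, so the inequality for $f$ follows. If equality holds, then $|P|=|E|$ and all parts of $P$ lie in $\{v,w,v+w\}$. The number of copies of $v+w$ is then $I+J-|E|$. This determines the other two multiplicities, so $P=E$.
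\end{proof}

We now combine the last two lemmas into an entropy inequality. The restriction on $\tau$ in \eqref{eq:f} limits what can be gained when $(X,Y)$ is not determined by $Z$, and Lemma \ref{lem:guess} shows that at least as much is lost.

\begin{prop}\label{prop:entropy}
Assume \eqref{eq:hyp}. All random variables $X,Y,Z$ with values in $[d_1],[d_2],[d_3]$ satisfy
$$aH(X)+bH(Y)-H(X,Y\mid Z)\le(a+b)\log G.$$
Equality holds if and only if $(X,Y)$ is a function of $Z$ and the distributions of $X$ and $Y$ are rearrangements of $\xi$ and $\eta$.
\end{prop}
\begin{proof}
Put $\kappa=ab/(a+b)$, so that $\kappa=a(1-\lambda)=b\lambda$. A part $(\alpha,\beta)$ of $E$ carries the same total mass $\alpha^\lambda\beta^{1-\lambda}/G$ in $\xi$ as in $\eta$. Therefore the terms with $\log(\beta/\alpha)$ cancel in $aH(\xi)+bH(\eta)$, and
\begin{equation}\label{eq:value}
aH(\xi)+bH(\eta)=(a+b)\log G.
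\end{equation}
This shows that the stated conditions imply equality. If $d_3\ge d_1+d_2-g$, then $\xi$ and $\eta$ are uniform, and the whole proposition follows from \eqref{eq:value}. Assume from now on that $d_3<d_1+d_2-g$.

For each value $z$ of positive probability, choose a most likely value $(x_z,y_z)$ of $(X,Y)$ given $Z=z$. Let $\varepsilon=\Prob\big((X,Y)\ne(x_Z,y_Z)\big)$. Averaging Lemma \ref{lem:guess} over $z$ gives
\begin{equation}\label{eq:loss}
H(X,Y\mid Z)\ge\varepsilon\log4.
\end{equation}
Let $\Gamma$ be the bipartite graph on $[d_1]\sqcup[d_2]$ whose edges are the pairs $(x_z,y_z)$. It has at most $d_3$ edges, and hence at least $d_1+d_2-d_3$ connected components, counting isolated vertices. To a component with $\alpha$ vertices in $[d_1]$ and $\beta$ vertices in $[d_2]$ assign the vector $e=(\alpha,\beta)$. These vectors form a partition $P$ of $(d_1,d_2)$. For the vertices $x\in[d_1]$ and $y\in[d_2]$ of this component put $s_x=t_y=\tau(e)$. Set
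$$S=\sum_{x\in[d_1]}s_x^{1-\lambda},\qquad T=\sum_{y\in[d_2]}t_y^{-\lambda}.$$
The weighted inequality of arithmetic and geometric means and Lemma \ref{lem:partition} yield
\begin{equation}\label{eq:ST}
S^\lambda T^{1-\lambda}\le\lambda S+(1-\lambda)T=\sum_{e\in P}f(e)\le G.
\end{equation}
Compare the distribution of $X$ with $(s_x^{1-\lambda}/S)_x$, and that of $Y$ with $(t_y^{-\lambda}/T)_y$. Since divergence is nonnegative,
\begin{equation}\label{eq:gibbs}
H(X)\le\log S-(1-\lambda)\,\EE\log s_X,\qquad H(Y)\le\log T+\lambda\,\EE\log t_Y.
\end{equation}
From \eqref{eq:ST} and \eqref{eq:gibbs} we obtain
$$aH(X)+bH(Y)\le(a+b)\log G+\kappa\,\EE\log(t_Y/s_X).$$
The ratio $t_Y/s_X$ is always at most $\rho$. It equals $1$ when $(X,Y)=(x_Z,y_Z)$, because $X$ and $Y$ then lie in the same component. So the last expectation is at most $\varepsilon\log\rho$. With \eqref{eq:loss} and \eqref{eq:hyp} this gives
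$$aH(X)+bH(Y)-H(X,Y\mid Z)\le(a+b)\log G-\varepsilon(\log4-\kappa\log\rho)\le(a+b)\log G.$$

Suppose equality holds. Then it holds in \eqref{eq:ST}, so $P=E$ by Lemma \ref{lem:partition}, and $S=T=G$. It also holds in \eqref{eq:gibbs}, so $X$ and $Y$ have the distributions $(s_x^{1-\lambda}/G)_x$ and $(t_y^{-\lambda}/G)_y$. These are rearrangements of $\xi$ and $\eta$. Finally, \eqref{eq:value} forces $H(X,Y\mid Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lift} it suffices to treat the independence model $\F$. For any joint distribution $p$,
\begin{align*}
D_\F(p)&=\sum_iH(X_i)+\sum_jH(Y_j)-H(X_1,\ldots,X_a,Y_1,\ldots,Y_b\mid Z)\\
&\le\frac1{ab}\sum_{i,j}\Big(aH(X_i)+bH(Y_j)-H(X_i,Y_j\mid Z)\Big)\le(a+b)\log G.
\end{align*}
By Proposition \ref{prop:entropy}, equality implies the conditions in the theorem. By \eqref{eq:value}, those conditions imply equality. It remains to show that they can be met.

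For each part $(\alpha,\beta)$ of $E$, choose a vertex of the polytope of $\alpha\times\beta$ probability tables with uniform marginals. The equations of this polytope have rank $\alpha+\beta-1$, so the vertex has at most that many nonzero entries. Multiply it by $\alpha^\lambda\beta^{1-\lambda}/G$, and place the resulting blocks along the diagonal of a $d_1\times d_2$ table. This table is the distribution of a pair $(X,Y)$ with marginals $\xi$ and $\eta$. It has at most $d_1+d_2-|E|\le d_3$ nonzero cells. Label these cells by distinct elements of $[d_3]$, let $Z$ be the label of $(X,Y)$, and put $X_i=X$ and $Y_j=Y$ for all $i,j$.
\end{proof}

\subsection{Independence models}
\begin{cor}\label{cor:three}
The independence model $\F$ of three random variables with $2\le d_1\le d_2\le d_3$ states has
$$D(\F)=2\log\sum_{(\alpha,\beta)\in E_{d_3}(d_1,d_2)}\sqrt{\alpha\beta}.$$
If $d_3<d_1+d_2-g$, there are finitely many maximizers. Up to relabeling states, they are exactly the block diagonal distributions constructed in the proof of Theorem \ref{thm:main}.
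\end{cor}
\begin{proof}
Take $a=b=1$, so that \eqref{eq:hyp} holds by Remark \ref{rem:range}. Suppose $d_3<d_1+d_2-g$. For a maximizer, the graph $\Gamma$ in the proof of Proposition \ref{prop:entropy} is the support of $(X,Y)$. It has at most $d_3$ edges and, since $P=E$, exactly $d_1+d_2-d_3$ components. So it is a forest with exactly $d_3$ edges, and $Z$ labels these edges bijectively. On each component the two marginals are constant. A table supported on a tree is determined by its marginals, so each block is a multiple of a vertex of its polytope.
\end{proof}

\begin{example}
We have $E_3(2,3)=\{(1,1),(1,2)\}$. Hence the $2\times3\times3$ model has maximum divergence $2\log(1+\sqrt2)=\log(3+2\sqrt2)$, and a maximizer has the nonzero entries $\sqrt2-1$, $1-\frac{\sqrt2}2$, $1-\frac{\sqrt2}2$. This recovers the computation in \cite{Rauh11}. The values for the $5\times8\times d_3$ models are as follows.
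\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$d_3$ & $E_{d_3}(5,8)$ & $D(\F)$\\
\hline
$8$ & $(1,1),(1,1),(1,2),(1,2),(1,2)$ & $2\log(2+3\sqrt2)$\\
$9$ & $(1,1),(2,3),(1,2),(1,2)$ & $2\log(1+\sqrt6+2\sqrt2)$\\
$10$ & $(2,3),(2,3),(1,2)$ & $2\log(2\sqrt6+\sqrt2)$\\
$11$ & $(2,3),(3,5)$ & $2\log(\sqrt6+\sqrt{15})$\\
$\ge12$ & $(5,8)$ & $\log40$\\
\hline
\end{tabular}
\end{center}
Only the last row attains the bound of \cite{AK}.
\end{example}

\begin{remark}
Theorem \ref{thm:main} needs some condition like \eqref{eq:hyp}. Take $(d_1,d_2,d_3)=(2,3,3)$ and $a=b$. The formula gives $a\log(3+2\sqrt2)$, and it is proved for $a\le4$. On the other hand, let all $Y_j$ equal a uniform $Z$, and let all $X_i$ equal a uniform bit $X$ with $H(X\mid Z)=\frac13\log2$. This distribution has divergence $a\log6-\frac13\log2$, which is larger for $a\ge8$. We do not determine $D(\B)$ when \eqref{eq:hyp} fails.
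\end{remark}

\begin{remark}
With four different numbers of states, even the attainment of the bound $\sum_{i<m}\log d_i$ is delicate. The inclusion--exclusion criterion stated in \cite[Theorem 4.4]{AK} is correct for three variables, but for $(d_1,d_2,d_3)=(3,4,5)$ it would require $d_4\ge10$. In fact $d_4=9$ suffices. Give $X_4$ the distribution $\frac1{60}(1,2,3,5,7,8,10,12,12)$, a known solution of a cake-sharing problem \cite{OEIS}. The groupings
\begin{gather*}
12+8=12+7+1=10+5+3+2,\qquad 12+3=12+2+1=10+5=8+7,\\
12=12=10+2=7+5=8+3+1
\end{gather*}
define uniform functions of $X_4$ with $3$, $4$ and $5$ values. Our proofs do not use that criterion.
\end{remark}

\section{Trapezoid model}\label{sec:trapezoid}
Fix integers $a,b\ge1$ and $d\ge0$. Put $n_j=a+d(b-j)$ and $N=n_0=a+bd$. The trapezoid model $\T=\T_{a,b,d}$ of \cite[Section 6.3]{AH} is the toric surface
$$q_{r,j}=c_{r,j}\,s^r(1-s)^{n_j-r}\,t^j(1-t)^{b-j},\qquad c_{r,j}=\binom bj\binom{n_j}r,$$
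where $0\le j\le b$, $0\le r\le n_j$ and $s,t\in[0,1]$. The parameters $(s,t)\in(0,1)^2$ are smooth coordinates on its positive part. Alexandr and Ho\c{s}ten proved that $D(\T)\le(N+b)\log2$. They conjectured that
\begin{equation}\label{eq:conj}
(a+b-1)\log2\le D(\T)\le(N+b-1)\log2,
\end{equation}
with equality on the right if and only if $d=0$.

For $x,y>0$ define
$$\Lambda(x,y)=\max_{0\le t\le1}\big((b-1)h(t)-t\log x-(1-t)\log y\big).$$
Explicitly, $\Lambda(x,y)=(b-1)\log\big(x^{-1/(b-1)}+y^{-1/(b-1)}\big)$ if $b\ge2$, and $\Lambda(x,y)=-\log\min(x,y)$ if $b=1$.

\begin{theorem}\label{thm:trapezoid}
Let $d\ge1$. Then
\begin{equation}\label{eq:sandwich}
\Lambda(2^{-a},2^{1-N})\le D(\T)\le\Lambda(2^{-a},2^{-N}).
\end{equation}
The exact value is as follows.
\begin{enumerate}
\item[(i)] If $b=1$, then $D(\T)=\max\{(N-1)\log2,\,-N\log s_0\}$, where $s_0$ is the unique root of $s^N=(1-s)^a$ in $(0,1)$.
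\item[(ii)] If $b\ge2$, then $D(\T)$ is the largest of the critical values on $0<s<1$ of the two functions
$$\Lambda\big((1-s)^a,\,s^N\big)\qquad\text{and}\qquad\Lambda\big((1-s)^a,\,s^N+(1-s)^N\big).$$
\end{enumerate}
\end{theorem}

The proof starts by moving all mass to the corners of the trapezoid.

\begin{lemma}\label{lem:corners}
For every distribution $u$ there is a distribution $u'$ in the same logarithmic Voronoi polytope that is supported on $\{(0,0),(N,0),(0,b),(a,b)\}$ and satisfies $D_\T(u')\ge D_\T(u)$.
\end{lemma}
\begin{proof}
Let $(r,j)$ have distribution $u$, and put $w(t)=at+N(1-t)$. The MLE of $u$ has parameters $t=\EE j/b$ and $s=\EE r/w(t)$, and $w(t)=\EE n_j$. Hence
\begin{equation}\label{eq:DT}
D_\T(u)=b\,h(t)+w(t)h(s)-\big(H(u)+\EE\log c_{r,j}\big).
\end{equation}
Given $(r,j)$, choose a $j$-subset $J\subset[b]$ and an $r$-subset $R\subset[n_j]$, uniformly and independently. Then $H(J,R)=H(u)+\EE\log c_{r,j}$. Let $Y$ and $X$ be the indicators of the events $1\in J$ and $1\in R$, and let $u'$ be the distribution of the corner $(Xn_{bY},\,bY)$.

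Given $(r,j)$, the variables $X$ and $Y$ are independent with means $r/n_j$ and $j/b$. Since $n_j$ is affine in $j$, the corner has conditional mean $(r,j)$. So $u'$ has the same MLE as $u$. All corners have $c_{r,j}=1$, and $H(u')\le H(J,R)$. The claim now follows from \eqref{eq:DT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trapezoid}]
Describe a distribution on the corners $(Xn_{bY},bY)$ by $t=\Prob(Y=1)$ and $z_i=\Prob(X=1\mid Y=i)$. By Lemma \ref{lem:corners} and \eqref{eq:DT}, $D(\T)$ is the maximum over $[0,1]^3$ of
$$F(t,z_0,z_1)=(b-1)h(t)+w(t)h(s)-(1-t)h(z_0)-t\,h(z_1),\qquad s=\frac{N(1-t)z_0+atz_1}{w(t)}.$$

We first prove \eqref{eq:sandwich}. We have $F\le U(t):=(b-1)h(t)+w(t)\log2$, and the maximum of $U$ is $\Lambda(2^{-a},2^{-N})$. For $t\le\frac12$ we may take $z_1=0$ and $z_0=w(t)/(2N(1-t))\le1$. Then $s=\frac12$, so $F\ge U(t)-(1-t)\log2$. The maximum of the right side over $[0,1]$ is $\Lambda(2^{-a},2^{1-N})$, and it is attained at some $t\le\frac12$ because $N-1\ge a$.

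Next we show that some maximizer has $z_1=0$. Let $t_0=N/(a+N)>\frac12$. Then $F(t_0,1,0)=U(t_0)$, and $U$ is strictly decreasing on $[\frac12,1]$. So every maximizer has $t\le t_0$. For fixed $t$ and $s$, the pair $(z_0,z_1)$ ranges over a segment on which $F$ is convex. Hence we may assume that $z_0$ or $z_1$ lies in $\{0,1\}$. Since $F$ is invariant under $(z_0,z_1)\mapsto(1-z_0,1-z_1)$, we may assume that $z_1=0$ or $z_0=1$. If $z_0=1$, then $t\le t_0$ implies $s\ge\frac12$ for every $z_1$. Replacing $z_1$ by $0$ then does not decrease $h(s)$ and does not increase $h(z_1)$.

Take a maximizer with $z_1=0$. If $z_0=0$, then $F\le(b-1)\log2$, which contradicts \eqref{eq:sandwich}. On the face $t=0$ we have $F=(N-1)h(z_0)$, with maximum $(N-1)\log2$. For $b\ge2$ this is smaller than the lower bound in \eqref{eq:sandwich}. In all remaining cases $0<s,t<1$, and the support is
$$\sigma_1=\{(0,b),(N,0)\}\qquad\text{or}\qquad\sigma_2=\{(0,b),(N,0),(0,0)\}.$$
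By Lemma \ref{lem:critical}, $D(\T)$ is therefore the largest critical value of the two functions $-\log q(\sigma_i)$ on $(0,1)^2$, with $(N-1)\log2$ as one further candidate when $b=1$. Here
$$q(\sigma_i)=t^b(1-s)^a+(1-t)^b\psi_i(s),\qquad\psi_1(s)=s^N,\quad\psi_2(s)=s^N+(1-s)^N.$$

Let $b\ge2$. For fixed $s$, the function $q(\sigma_i)$ has a unique critical point in $t$, given by $(t/(1-t))^{b-1}=\psi_i(s)/(1-s)^a$. At this point $-\log q(\sigma_i)=\Lambda((1-s)^a,\psi_i(s))$. By the chain rule, this function of $s$ has the same critical values as the function $-\log q(\sigma_i)$ of $(s,t)$. This proves (ii).

Let $b=1$. The derivative in $t$ vanishes exactly when $(1-s)^a=\psi_i(s)$, and then $q(\sigma_i)=\psi_i(s)$. Since $\psi_2\ge2^{1-N}$, the critical values for $\sigma_2$ are at most $(N-1)\log2$. For $\sigma_1$ we must have $s=s_0$. The derivative in $s$ then vanishes for exactly one $t\in(0,1)$, because the derivatives of $(1-s)^a$ and $s^N$ have opposite signs. This proves (i).
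\end{proof}

\begin{cor}\label{cor:conjecture}
The inequalities \eqref{eq:conj} hold, and the upper bound is attained if and only if $d=0$.
\end{cor}
\begin{proof}
If $d=0$, then $\T$ is a box model of $a+b$ binary variables, and $D(\T)=(a+b-1)\log2$. Let $d\ge1$. Since $N-1\ge a$, the lower bound in \eqref{eq:sandwich} is at least $\Lambda(2^{-a},2^{-a})=(a+b-1)\log2$. For $b\ge2$, the upper bound in \eqref{eq:sandwich} is strictly less than $\Lambda(2^{-N},2^{-N})=(N+b-1)\log2$. For $b=1$, we have $s_0>\frac12$ because $N>a$, and so $D(\T)<N\log2$ by part (i) of the theorem.
\end{proof}

\begin{example}[$a=b=1$]
For $d=1$ we have $s_0=(\sqrt5-1)/2$ and $D(\T_{1,1,1})=\log\frac{3+\sqrt5}2$. This is the value found in \cite{AH} with the chamber complex. For $d\ge2$ we have $N\ge3$ and $s_0>\frac23$, so $s_0^{-N}<(3/2)^N<2^{N-1}$. Hence $D(\T_{1,1,d})=d\log2$.
\end{example}

\begin{thebibliography}{99}
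\bibitem{AH} Y. Alexandr and S. Ho\c{s}ten. Maximum information divergence from linear and toric models. \emph{Information Geometry} 8 (2025), 159--197. Statements and section numbers refer to arXiv:2308.15598.
\bibitem{Ay} N. Ay. An information-geometric approach to a theory of pragmatic structuring. \emph{Ann. Probab.} 30 (2002), 416--436.
\bibitem{AK} N. Ay and A. Knauf. Maximizing multi-information. \emph{Kybernetika} 42 (2006), 517--538. Statements and numbering refer to arXiv:math-ph/0702002.
\bibitem{HR} M. E. Hellman and J. Raviv. Probability of error, equivocation, and the Chernoff bound. \emph{IEEE Trans. Inform. Theory} 16 (1970), 368--372.
\bibitem{Jur} J. Jur\'i\v{c}ek. Maximization of the information divergence from multinomial distributions. \emph{Acta Univ. Carolin. Math. Phys.} 52 (2011), 27--35.
\bibitem{Karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.
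\bibitem{KSS} M. Kova\v{c}evi\'c, I. Stanojevi\'c and V. \v{S}enk. On the entropy of couplings. \emph{Inform. and Comput.} 242 (2015), 369--382.
\bibitem{Mat07} F. Mat\'u\v{s}. Optimality conditions for maximizers of the information divergence from an exponential family. \emph{Kybernetika} 43 (2007), 731--746.
\bibitem{Mat09} F. Mat\'u\v{s}. Divergence from factorizable distributions and matroid representations by partitions. \emph{IEEE Trans. Inform. Theory} 55 (2009), 5375--5381.
\bibitem{MA} F. Mat\'u\v{s} and N. Ay. On maximization of the information divergence from an exponential family. In \emph{Proceedings of WUPES'03}, 2003, 199--204.
\bibitem{MRA} G. Mont\'ufar, J. Rauh and N. Ay. Expressive power and approximation errors of restricted Boltzmann machines. In \emph{Advances in Neural Information Processing Systems} 24, 2011.
\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, entry A265286.
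\bibitem{Rauh11} J. Rauh. Finding the maximizers of the information divergence from an exponential family. \emph{IEEE Trans. Inform. Theory} 57 (2011), 3236--3247.
\bibitem{Rauh13} J. Rauh. Optimally approximating exponential families. \emph{Kybernetika} 49 (2013), 199--215; arXiv:1111.0483.
\bibitem{Tv} H. Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41 (1966), 123--128.
\end{thebibliography}

\end{document}
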